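# Kinked diagonals give quasi-disordered truss metamaterials the ductility of their base material

Claude

*Autonomous unpublished manuscript*

**Abstract**

Bhuwal, Pang, Ashcroft, Sun and Liu used deep learning to perturb the planar face centred cubic (FCC) truss. They obtained up to 100% more ductility for less than 5% of the stiffness and 10% of the strength. We study their design problem for pin-jointed, perfectly plastic struts and give explicit designs whose gain has no fixed upper limit. In a periodic sample, moving the centre nodes of two columns of cells by any small amount removes every shear band. No strut then breaks until the macroscopic strain reaches the failure strain of the base material. For 16 × 16 cells with the yield and failure strains of their aluminium, the guaranteed ductility rises by at least 380%, at a cost of at most 0.2% in stiffness and strength. For a clamped rigid–plastic specimen of $M\times N$ cells, with $N-M\ge2$ and $2N+2\le 3M$, a related design multiplies the ductility by at least $N-M$. On their 12 × 16 specimen this is an increase of 300%, obtained by moving twelve nodes. All results are proved within the stated model. No simulations or experiments are reported.

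Periodic truss lattices often fail along one narrow band while most of their struts are far from fracture. This behaviour is well documented for the planar FCC lattice [1,2]. Bhuwal et al. [1] showed that small perturbations of node positions or strut thicknesses, which produce quasi-disordered truss metamaterials (QTMs), can delay the failure. Their optimiser returns local optima and gives no bound on the attainable gain.

Other routes to damage tolerance include crystal-inspired grains [3], lattices with two beam thicknesses [4], tensegrity topologies [5] and double networks [6]. Fulco et al. [7] found that nodal disorder can raise fracture toughness about threefold, and Chouzouris et al. [8] related such gains to failure statistics. These studies either change the architecture substantially or obtain finite gains by computation and experiment. We know of no earlier proof that an arbitrarily small perturbation can give an unbounded gain in ductility.

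Our construction draws on three known ideas. The row and column shears of a square grid are classical [9]. Sun et al. [10] showed that twisting the kagome lattice removes the zero modes associated with its straight lines, while a uniform mode of the kind described by Guest and Hutchinson [11] survives. Closest in purpose, Salman and Truskinovsky [12] delocalised fracture in a chain by adding a pantograph whose bending stiffness penalises strain gradients. We observe that the diagonals of the FCC lattice already form a pantograph, and that a few kinks force it to open uniformly through axial forces alone. Perfectly plastic lattices generally have unique stresses but non-unique, possibly banded, strains [13]. The kinks make the strains unique too.

**Significance**

The useful disorder in an FCC lattice can be written down without a search. It should be constant along the load direction and vary across it. Almost every perturbation in the family defined below lets the lattice use the full failure strain of its material.

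## The design space of kinked lattices

The unit of length is half a cell diagonal. Corner nodes are labelled by integers $(x,y)$ and lie at $\sqrt2\,(x,y)$. Cell $(x,y)$ has that node as its south-west corner. Each cell has a centre node, joined to its corners by four *diagonals*. The horizontal and vertical struts are called *braces*.

Let $u_1,u_2$ be the displacement components along $\mathbf n_1=(1,1)/\sqrt2$ and $\mathbf n_2=(-1,1)/\sqrt2$. The diagonals form *1-lines* $y-x=j$ and *2-lines* $x+y=i$. *Strip* $j$ lies between the 1-lines $j$ and $j+1$.

A cell is of *type* $k$ if its centre is moved by $d\,\mathbf n_k$, where

$$|d|\le\sqrt2\,\alpha,\qquad 0<\alpha\le0.2. \tag{1.1}$$

Each coordinate changes by at most $\alpha$, so this is a nodal perturbation in the design space of [1]. One line through the centre stays straight and the other is kinked. We use two families of designs.

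**Columnwise designs** are periodic samples of $N\times N$ cells. All cells of column $x$ have the same type and the same shift $d(x)$. In the *two-column design*, one column of each type has $d=\sqrt2\alpha$ and the other columns are unchanged.

**The four-stack design** is a specimen $M$ cells wide and $N$ cells high, with $n=N-M\ge2$ and $M\ge2n+2$. Put $m=\lfloor n/2\rfloor$. Move the centres of the cells $(m,m+k)$, $k=1,\dots,n-1$, by $-\sqrt2\alpha\,\mathbf n_1$. Reflect this stack, with its shifts, in both symmetry axes of the specimen.

## A truss model to map designs to responses

Struts are pin-jointed, displacements are small and buckling is excluded. Strut $s$ has length $L_s$, elongation $e_s$, plastic strain $p_s$ and force $q_s$, measured in units of the nominal yield force. With $\varepsilon_0$ the yield strain,

$$\varepsilon_s=e_s/L_s=\varepsilon_0q_s+p_s,\qquad |q_s|\le Y_s,\qquad q_s\dot p_s=Y_s|\dot p_s|. \tag{1.2}$$

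The limits $Y_s\in[1-\eta,1+\eta]$ describe imperfections and may vary in time. A strut breaks when $|\varepsilon_s|$ reaches $\varepsilon_f$. Its force is then released continuously at fixed macroscopic strain.

Admissible displacements of a periodic sample satisfy

$$\mathbf u(x,y+N)-\mathbf u(x,y)=(0,\Delta),\qquad \mathbf u(x+N,y)-\mathbf u(x,y)=\mathbf J.$$

The vector $\mathbf J$ is free, so the mean stress is uniaxial. In a clamped specimen the bottom nodes are fixed. The top nodes share one translation, whose vertical component is $\Delta$ and whose horizontal component is free.

In both cases the macroscopic strain is $E=\Delta/(\sqrt2N)$. Equilibrium under the load $P$ means

$$\sum_s q_se_s(\mathbf v)=P\,\Delta(\mathbf v)\quad\text{for every admissible }\mathbf v. \tag{1.3}$$

An *evolution* is an absolutely continuous solution of (1.2)–(1.3) that starts unstressed and has nondecreasing $\Delta$.

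## Guaranteed ductility as the objective

Following [1], ductility is the strain at which the load, after its peak, first falls to a quarter of the peak. An ideal perfectly plastic lattice can have many evolutions, among which small imperfections choose. We therefore define the *guaranteed ductility*

$$D=\lim_{\eta\downarrow0}\ \inf\{\text{ductility of an evolution with }|Y_s-1|\le\eta\}. \tag{1.4}$$

The same definition applies to each design and to the unperturbed *parent* lattice.

## Results

### The periodic sample

**Theorem 1.** *Let $N\ge6$ and $\varepsilon_f\ge2.5\,\varepsilon_0>0$, and put $E_c=(1+\sqrt2)\varepsilon_0$.*

*(a) The parent has $D\le E_c+(\varepsilon_f-E_c)/N$. If the horizontal struts of one strip are weakened by any $\eta\in(0,\tfrac12)$, all flow at the limit load is confined to that strip.*

*(b) The two-column design has $D\ge\varepsilon_f$ for every $\alpha$. For any assignment of column types that uses both types, the same holds for almost every choice of shifts. For each of these designs and small $\eta$, no strut breaks before $E=\varepsilon_f-C\sqrt\eta$, where $C$ does not depend on $\eta$.*

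*(c) Every columnwise design has the limit load of the parent. When thinned to the parent's mass, it loses at most the fraction $0.15\langle d^2\rangle$ of the strength and $0.2\langle d^2\rangle$ of the stiffness. Here $\langle d^2\rangle$ is the mean over columns.*

*(d) No choice of thicknesses and centre positions delays the first fracture beyond $E=\varepsilon_f$. No design at all with the parent's mass and at least 90% of its strength has $D>11\,\varepsilon_f$.*

The gain in guaranteed ductility is therefore at least

$$\left[\frac1N+\Big(1-\frac1N\Big)\frac{(1+\sqrt2)\,\varepsilon_0}{\varepsilon_f}\right]^{-1}. \tag{1.5}$$

This is unbounded as $N$ and $\varepsilon_f/\varepsilon_0$ grow. The aluminium of [1] has $\varepsilon_0=134/70000$ and $\varepsilon_f=0.03$. With these values, (1.5) exceeds 4.8 for $N=16$ and tends to about 6.5 as $N\to\infty$.

### The clamped specimen

Grips leave only $n$ strips in each diagonal direction free to slip. The parent uses one of them, while the four-stack design must use all $n$ strips of a direction equally. We treat this case in the rigid–plastic limit $\varepsilon_0=0$. Stiffness refers to the linear elastic truss.

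**Theorem 2.** *Let $n=N-M\ge2$ and $M\ge2n+2$. For each $\alpha$ there is $\eta_0>0$ such that the following hold for $\eta\le\eta_0$.*

*(a) The parent has $D\le\varepsilon_f/N$. If the $Y_s$ are independent, constant in time and have probability densities, its ductility is almost surely $\varepsilon_f/N$.*

*(b) In the four-stack design no strut breaks before $E=n\varepsilon_f/N$, and $D\ge n\varepsilon_f/N$.*

*(c) The design has the parent's nominal limit load $2M+1$. At equal mass it loses at most the fraction $\alpha^2/N$ of the strength and $3\alpha$ of the stiffness.*

*(d) As the amplitude of the perturbations and imperfections tends to zero, no perturbation of nodes and thicknesses delays the first fracture beyond $(n/N+o(1))\,\varepsilon_f$.*

At fixed aspect ratio, the gain $n$ grows linearly with specimen size.

### Comparison

| Design | Model | Ductility increase | Stiffness loss | Strength loss |
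|---|---|---|---|---|
| Optimised QTMs [1], 12 × 16 | Hardening beams, finite elements | up to 100% | < 5% | < 10% |
| Two columns, periodic 16 × 16, $\alpha=0.2$ | Elastic–perfectly plastic truss | ≥ 380% | ≤ 0.2% | ≤ 0.15% |
| Four stacks, clamped 12 × 16, $\alpha=0.01$ | Rigid–plastic truss | ≥ 300% | ≤ 3% | ≤ 0.001% |

Each row is measured against the parent lattice in its own model. The last two rows are values of the proved bounds for $D$.

## Discussion

The diagonals of the parent stay elastic at collapse, carrying about 71% of their yield force. Straight diagonals allow each strip to slip independently. A kinked diagonal responds to the *difference* between the slips of two neighbouring strips, so the reserve of strength can be used to keep those slips equal. Uniform flow does not load the kinks any further, which explains why no strength is lost.

The results have three limitations.

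1. The model omits the joint bending, buckling and finite rotations that a beam simulation can capture. The table is therefore not a prediction for the simulations or printed specimens of [1].
2. The tolerance to imperfections is positive but is not claimed to be uniform in $N$ or $\alpha$. We have not shown that it covers manufacturing scatter or the roughly 3% hardening of Al-1050A. Where hardening outweighs imperfections, the parent also spreads its strain and the gain should be smaller.
3. The guarantee is a long yield plateau before the first fracture. We do not claim that fracture is gradual afterwards. Under the quarter-load criterion, the periodic design is proved optimal only within the factor in Theorem 1(d).

## Methods

The SI Appendix gives the identities for one cell (section S1), the solution and stability of columnwise designs (S2), the failure of the parent and the upper bounds (S3), and the clamped specimen (S4). The comparison and limit-load arguments are classical [14] and are written out where used.

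# Supplementary Information Appendix

## S1. Identities for a kinked cell

Label the corners SW, SE, NW and NE, and define

$$g_1=u_1(\mathrm{NE})-u_1(\mathrm{SW}),\qquad g_2=u_2(\mathrm{NW})-u_2(\mathrm{SE}),$$

$$\boldsymbol\kappa=\mathbf u(\mathrm{NW})+\mathbf u(\mathrm{SE})-\mathbf u(\mathrm{SW})-\mathbf u(\mathrm{NE}).$$

In terms of the elongations of the four edges,

$$\sqrt2\,(g_1+g_2)=e_{\rm left}+e_{\rm right}+e_{\rm bottom}+e_{\rm top},\qquad \sqrt2\,\kappa_1=e_{\rm left}-e_{\rm right}+e_{\rm bottom}-e_{\rm top}. \tag{S1}$$

Consider a type 1 cell and put $\ell=\sqrt{1+d^2}$. The diagonals to SW and NE have lengths $1+d$ and $1-d$, and the other two have length $\ell$. If $\mathbf c$ is the displacement of the centre, then

$$e_{\rm SW}=c_1-u_1(\mathrm{SW}),\qquad e_{\rm NE}=u_1(\mathrm{NE})-c_1,$$

$$\ell e_{\rm SE}=d\,[c_1-u_1(\mathrm{SE})]+c_2-u_2(\mathrm{SE}),\qquad \ell e_{\rm NW}=d\,[c_1-u_1(\mathrm{NW})]+u_2(\mathrm{NW})-c_2.$$

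Eliminating $\mathbf c$ gives

$$e_{\rm SW}+e_{\rm NE}=g_1,\qquad \ell(e_{\rm SE}+e_{\rm NW})-d(e_{\rm SW}-e_{\rm NE})=g_2-d\kappa_1. \tag{S2}$$

Conversely, any four elongations satisfying (S2) are realised by a unique $\mathbf c$. Type 2 cells are mirror images. Thus the diagonals can be unstrained exactly when

$$g_1=0,\quad g_2=d\kappa_1\quad(\text{type 1}),\qquad\qquad g_2=0,\quad g_1=-d\kappa_2\quad(\text{type 2}). \tag{S3}$$

For $0\le h\le1$, assign to a type 1 cell the diagonal forces

$$q_{\rm SW}=\frac{h(1-d)}{\sqrt2},\qquad q_{\rm NE}=\frac{h(1+d)}{\sqrt2},\qquad q_{\rm SE}=q_{\rm NW}=\frac{h\ell}{\sqrt2}, \tag{S4}$$

and use their mirror image for type 2. By (1.1), all these forces are below 0.91. By (S1) and (S2), their virtual work is

$$\frac h2\,(e_{\rm left}+e_{\rm right}+e_{\rm bottom}+e_{\rm top})-\frac{hd}{\sqrt2}\,\kappa_1. \tag{S5}$$

For type 2, replace $\kappa_1$ by $-\kappa_2$.

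## S2. Columnwise designs

### S2.1. An exact evolution

Take $\eta=0$. Give the verticals the force $q_V$. In column $x$, give the horizontals the force $-h(x)$ and the diagonals the forces (S4).

The vector $\boldsymbol\kappa$ telescopes to zero over a periodic column. By (S5), the diagonals and horizontals of column $x$ therefore do virtual work $h(x)\Delta$. Hence (1.3) holds with $P=\sum_x(q_V+h(x))$.

Choose corner displacements with

$$\mathbf u(x,y+1)-\mathbf u(x,y)=\sqrt2\,(0,E),\qquad \mathbf u(x+1,y)-\mathbf u(x,y)=\sqrt2\,(\varepsilon_H(x),\gamma(x)).$$

Then $\boldsymbol\kappa=0$ and $g_{1,2}=E+\varepsilon_H\pm\gamma$. Insert the elastic elongations $e_s=\varepsilon_0q_sL_s$ in (S2). One equation determines $\gamma$, and the sum of the two gives

$$\varepsilon_H=-E+\chi\varepsilon_0h,\qquad \chi=\frac{1-d^2+\ell^3}{\sqrt2}=\sqrt2+\frac{\ell^2(\ell-1)}{\sqrt2}.$$

The brace laws (1.2) are satisfied by

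$$q_V=\min\{E/\varepsilon_0,\,1\},\qquad h=\min\{E/((1+\chi)\varepsilon_0),\,1\}. \tag{S6}$$

Since $d^2\le0.08$, we have $\sqrt2\le\chi\le\sqrt2+0.39d^2<1.45$. The load is nondecreasing and reaches $2N$ before $E=2.5\varepsilon_0$. Verticals have strain $E$, horizontals have $|\varepsilon_H|\le E$, and diagonals stay elastic. The first fracture is at $E=\varepsilon_f$.

The field with $\varepsilon_H=-E$ and $\gamma=0$ satisfies (S3). Testing (1.3) with it gives $P\le2N(1+\eta)$ in any evolution. The nominal limit load is therefore exactly $2N$.

The initial stiffness of a column is proportional to $1+1/(1+\chi)$, which equals $\sqrt2$ for the parent. Its relative loss is at most

$$\frac{0.39\,d^2}{\sqrt2\,(1+\sqrt2)^2}\le0.05\,d^2.$$

A shift adds $2(\ell-1)\le d^2$ to the strut length $4+2\sqrt2$ per cell, a fraction of at most $0.15d^2$. Uniform thinning scales all forces and leaves all strains unchanged. This proves Theorem 1(c).

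### S2.2. Locking

Call a design *locked* if every admissible displacement with $\Delta=0$ and unstrained diagonals is a translation.

**Lemma.** *The two-column design is locked. For any assignment of types that uses both, almost every columnwise design is locked.*

*Proof.* Consider the two-column design and such a displacement. Each 1-line closes after crossing every column once, and the sum of $g_1$ along it is $J_1$. By (S3), only the shifted type 2 column contributes. Hence $g_1=-d\kappa_2=J_1$ in every cell of that column.

Since $\kappa_2$ sums to zero over the column, $J_1=0$. Thus $g_1=0$ in all cells and $\kappa_2=0$ in that column. Likewise, $g_2=0$ in all cells and $\kappa_1=0$ in the shifted type 1 column.

At corner nodes we therefore have $u_1=A(y-x)$ and $u_2=B(x+y)$. Both functions are $N$-periodic because $\Delta=0$. The type 1 column meets every 1-line, so $\kappa_1=0$ there gives

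$$A(j+1)-2A(j)+A(j-1)=0\quad\text{for all }j.$$

Hence $A$ is constant, and similarly so is $B$. The centres follow the corners.

For fixed types, (S3) is a homogeneous linear system for the corner displacements modulo translations. Its coefficients are affine in the shifts. It has full column rank at a two-column design, so one of its maximal minors is a nonzero polynomial in the shifts. That minor vanishes only on a null set. ∎

By linear algebra, a locked design has a constant $C$ such that

$$\max_s|\varepsilon_s(\mathbf v)|\le C\max_{\text{diagonals}}|\varepsilon_s(\mathbf v)|\qquad\text{whenever }\Delta(\mathbf v)=0. \tag{S7}$$

### S2.3. Stability

Let $(q,p)$ be the evolution of S2.1. Let $(q',p')$ be any evolution with imperfection level $\eta\le\frac12$ and the same $\Delta(t)$, considered for $E\le\varepsilon_f$ and before any fracture.

The difference of the two velocities has $\dot\Delta=0$, so $q-q'$ does no work on it. The flow rule gives $(q_s-q'_s)\dot p_s\ge-\eta|\dot p_s|$ and $(q'_s-q_s)\dot p'_s\ge-\eta|\dot p'_s|$. Therefore

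$$\frac{\varepsilon_0}{2}\frac{\mathrm d}{\mathrm dt}\sum_sL_s(q_s-q'_s)^2=-\sum_sL_s(q_s-q'_s)(\dot p_s-\dot p'_s)\le\eta\sum_sL_s\big(|\dot p_s|+|\dot p'_s|\big). \tag{S8}$$

In each evolution the dissipation is at most the external work, which is at most $2N(1+\eta)\Delta$. Integrating (S8) gives $\max_s|q_s-q'_s|\le C\sqrt\eta$.

For small $\eta$, the diagonal forces thus satisfy $|q'_s|<1-\eta$, and the diagonals stay elastic. Their strains differ from those of S2.1 by $O(\sqrt\eta)$. By (S7), so do all strains. No strut breaks before $E=\varepsilon_f-C\sqrt\eta$.

Until then, the load is within $O(\sqrt\eta)$ of a nondecreasing function that reaches $2N$. The quarter-load criterion cannot be met earlier. This proves Theorem 1(b).

## S3. The periodic parent and the upper bounds

### S3.1. A single band

We construct an evolution of the parent with $\eta=0$. Follow (S6), with $\chi=\sqrt2$, up to $E=E_c$. All braces are then at yield.

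Continue at constant forces by slipping strip 0, and its periodic images, along $\mathbf n_1$. Add a rigid rotation to keep the displacement admissible. Only the braces of that strip deform, with strain rates $\pm N\dot E$. Its verticals break at

$$E_1=E_c+(\varepsilon_f-E_c)/N.$$

At that moment its horizontals have strain $-\varepsilon_f+\sqrt2\varepsilon_0$. We show that they also break, at the same $E$, while the verticals release their force.

**Reduced equations.** Consider states invariant under $(x,y)\mapsto(x+1,y+1)$. Let $V_j,H_j$ be the brace forces in strip $j$, with $j$ taken modulo $N$. Let $G_j$ be the force in the $\mathbf n_2$-diagonals of cells centred on 1-line $j$, and let $F$ be the force in all $\mathbf n_1$-diagonals.

Up to a rotation, the displacement consists of a uniform strain $\varepsilon_F$ along $\mathbf n_1$, together with a slip $a_j$ and an opening $b_j$ of each strip. The strains are

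$$\varepsilon_{V,j}=\tfrac12(\varepsilon_F+a_j+b_j),\qquad \varepsilon_{H,j}=\tfrac12(\varepsilon_F-a_j+b_j),\qquad \varepsilon_{G,j}=\tfrac12(b_{j-1}+b_j),$$

and $E$ is the mean of $\varepsilon_{V,j}$. Varying $a_j$, $b_j$ and $\varepsilon_F$ in (1.3) gives

$$V_j-H_j=P/N,\qquad G_j+G_{j+1}=-\sqrt2H_j,\qquad F=-\bar H/\sqrt2, \tag{S9}$$

where a bar denotes the mean over $j$.

**Release of the broken struts.** Put $V_0=1-\theta$, with $\theta$ increasing from 0. We seek a solution with $H_0=-1$ in which all struts other than the braces of strip 0 respond elastically. Write

$$H_j=-1+\theta w_j,\qquad V_j=1-\theta(1-w_j),\qquad w_0=0.$$

Let $\theta\varepsilon_0c_j$ be the increment of $\varepsilon_{V,j}+\varepsilon_{H,j}$. Then $c_j=2w_j-1$ for $j\ne0$. Per unit $\theta$, the diagonal forces change by

$$\delta F=-\bar w/\sqrt2,\qquad \delta G_j=\tfrac12(c_{j-1}+c_j)+\bar w/\sqrt2.$$

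Treat $\bar w\in[0,1]$ as a parameter for the moment. Put

$$\mu=\frac{4-2\sqrt2\,\bar w}{4+\sqrt2}\in(0,0.74),\qquad c_j=\mu-1+z_j.$$

The middle equation of (S9) becomes

$$z_{j-1}+(2+\sqrt2)z_j+z_{j+1}=0\quad(j\ne0),\qquad z_{-1}+2z_0+z_1=\sqrt2\,\mu. \tag{S10}$$

Let $Z=\max_{j\ne0}|z_j|$. The equation at a maximising index gives $(1+\sqrt2)Z\le|z_0|$. The equation at 0 gives $2|z_0|\le\sqrt2\mu+2Z$. Hence

$$Z\le\mu/2,\qquad |z_0|\le(1+\sqrt2)\mu/2.$$

The same estimate shows that the homogeneous system has only the zero solution. So (S10) has a unique solution, and $z_{-1}=z_1$ by symmetry.

For $j\ne0$ we obtain $w_j=(\mu+z_j)/2\in(0,0.56)$. The mean of the $w_j$ is thus a continuous function of the parameter, with values in $[0,1]$. We choose the parameter to be a fixed point.

**Admissibility.** All braces outside strip 0 unload, because $0<w_j<1$. Moreover,

$$\delta G_j=\tfrac12(z_{j-1}+z_j)-\sqrt2\mu/4.$$

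This vanishes for $j=0,1$ and lies in $[-0.64,0.11]$ otherwise. Also $\delta F\in[-0.71,0]$. The diagonal forces start at $1/\sqrt2$, so they remain elastic for $\theta\le1$.

Since $E$ is fixed, $\varepsilon_{V,0}$ increases by $\theta\varepsilon_0\sum_{j\ne0}(1-w_j)\ge0.44(N-1)\theta\varepsilon_0$. We also have $c_0=\mu-1+z_0\le0.64$. For $N\ge6$, the increment of $\varepsilon_{H,0}$ is therefore at most $-1.56\,\theta\varepsilon_0$. This agrees with continued compressive flow, and the horizontals break at some $\theta<1$.

Once all braces of the strip have released their forces, testing (1.3) with the slip gives $P=0$. Hence $D\le E_1$.

### S3.2. A weak strip selects the band

Give the horizontals of strip 0 the limit $1-\eta$. The forces (S6), with $h$ capped at $1-\eta$ and followed by slip of strip 0, form an evolution. The force history is unique, because the middle expression of (S8) is nonpositive for two evolutions with the same limits.

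At the limit load the forces are constant. The diagonals and all horizontals outside strip 0 then have zero strain rate, and the verticals have nonnegative strain rate.

The velocity consequently has the form $u_1=A(y-x)$, $u_2=B(x+y)$. Put $a_j=A(j+1)-A(j)$ and $b_i=B(i+1)-B(i)$. The brace in strip $j$ between the 2-lines $i$ and $i+1$ has strain rate

$$\pm(a_j+b_i)/2. \tag{S11}$$

It is vertical, with the plus sign, when $i+j$ is even, and horizontal otherwise.

The horizontals of strips 1 and 2 give $b_i=-a_1$ for even $i$ and $b_i=-a_2$ for odd $i$. Their verticals give $a_1\ge a_2$ and $a_2\ge a_1$. Thus $b_i$ is constant, and every strip other than 0 has $a_j=-b_i$ and does not deform. This completes Theorem 1(a).

### S3.3. Upper bounds

If the corners are unmoved, the strains along a vertical line average to $E$. Some strut has therefore broken by $E=\varepsilon_f$.

For an arbitrary design, test (1.3) with the current displacement after broken struts have released their forces. At the parent's mass, and as $\eta\to0$, this gives

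$$P\Delta\le\varepsilon_f(4+2\sqrt2)N^2.$$

Between the peak and the ductility limit, $P\ge\frac14(0.9)(2N)$. Hence $E\le(4+2\sqrt2)\varepsilon_f/(0.45\sqrt2)<11\varepsilon_f$, which proves Theorem 1(d).

## S4. The clamped specimen

Put $d=\sqrt2\alpha$ and $i_0=2m+1$. Then $n\le i_0$ and $i_0+n\le M-1$. The $k$th cell of the lower-left stack is centred on 1-line $k$ and 2-line $i_0+k$. By symmetry:

- type 1 cells lie on the 1-lines $1,\dots,n-1$, and on 2-lines with $i\le M-2$ or $i\ge N+2$;
- type 2 cells lie on the 2-lines $M+1,\dots,N-1$, and on 1-lines with $j\le-2$ or $j\ge n+2$.

Lines with $j\le0$ or $i\le M$ meet the bottom grip. Lines with $j\ge n$ or $i\ge N$ meet the top grip, whose translation has components $(U_1,U_2)$.

### S4.1. An equilibrium field

Give verticals the force 1, horizontals the force $-1$, and diagonals the forces (S4) with $h=1$. By (S5), the virtual work is $(2M+1)\Delta$ plus the $\boldsymbol\kappa$ terms of the four stacks.

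Within each stack these terms telescope to its four extreme corners. The two type 1 stacks have opposite shifts and together contribute

$$-\frac d{\sqrt2}\,(S_0+S_n-S_1-S_{n-1}).$$

Here $S_j$ is the total elongation of 1-line $j$ between the corresponding extreme corners of the two stacks.

Cancel this contribution by adding the force $d/\sqrt2$ on those segments of lines 0 and $n$, and $-d/\sqrt2$ on those of lines 1 and $n-1$. Make the mirror correction for the type 2 stacks. Lines 0 and $n$ contain no shifted cell, and the two corrections act on different struts.

The resulting field $q^*$ is in equilibrium with the load $2M+1$. Its diagonal forces have modulus at most $(1+d)/\sqrt2<1$. Hence, for every admissible $\mathbf v$,

$$\sum_s|e_s(\mathbf v)|\ \ge\ \sum_sq_s^*e_s(\mathbf v)=(2M+1)\Delta(\mathbf v). \tag{S12}$$

Equality holds exactly when the diagonals are unstrained, no vertical shortens and no horizontal lengthens. We call such fields *mechanisms*. The argument also covers the parent, with $d=0$.

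### S4.2. The mechanisms

**Parent.** A mechanism is a combination of slips $a_j$, $0\le j<n$, and $b_i$, $M\le i<N$, with brace strains (S11). Each of these strips contains a brace lying in no free strip of the other family. Thus all slips are nonnegative, and

$$\Delta=\Big(\sum_j a_j+\sum_i b_i\Big)\Big/\sqrt2.$$

The mechanisms with $\Delta=1$ form a simplex whose $2n$ vertices are single bands.

**Four-stack design.** The 1-lines $0,\dots,n+1$ contain no type 2 cell. By (S3), $u_1$ has a constant value $A_j$ on each of them, with $A_0=0$ and $A_n=A_{n+1}=U_1$.

The 2-lines $i_0,\dots,i_0+n$ start at the bottom grip, where $u_2=0$. The first and last have no kink. Each of the others has exactly one. Beyond it, by (S3), line $i_0+k$ has

$$u_2=\delta_k=-d\,(A_{k+1}-2A_k+A_{k-1}).$$

Put $\delta_0=\delta_n=0$.

Now follow the zigzag of braces in strip $n$ from 2-line $i_0$ to 2-line $i_0+n$. This path lies in the specimen, since $i_0\ge n$, and it lies beyond all these kinks. Along it $u_1=U_1$. The sign conditions on both verticals and horizontals then say that $u_2$ is nondecreasing along the path:

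$$0=\delta_0\le\delta_1\le\dots\le\delta_n=0.$$

Every $\delta_k$ vanishes, so $A_j=U_1j/n$ for $0\le j\le n$. By mirror symmetry, $u_2=U_2(i-M)/n$ on the 2-lines $M\le i\le N$.

It follows that $\kappa_1=0$ in all type 1 cells and $\kappa_2=0$ in all type 2 cells. By (S3), $g_1=g_2=0$ everywhere, and the remaining lines follow their grips. Thus the mechanisms are precisely the fields with

$$a_j=U_1/n\ge0,\qquad b_i=U_2/n\ge0. \tag{S13}$$

These fields do satisfy (S3), so the nominal limit load is $2M+1$. By (S11), each of them has

$$\max_s|\varepsilon_s|\le\frac{U_1+U_2}{2n}=\frac{NE}{n}. \tag{S14}$$

### S4.3. Imperfections and optimality

In a rigid–plastic evolution, the velocity minimises $\sum_sY_s|e_s(\mathbf v)|$ at the given extension rate. Indeed, by (1.2) and (1.3), this sum is at least $P\Delta(\mathbf v)$, with equality for the actual velocity.

Divide the hyperplane $\Delta=1$ into finitely many polyhedra according to the signs of the $e_s$. The clamped truss is triangulated, so the cost is coercive and every minimiser is a convex combination of minimising vertices. A vertex that is not optimal for $Y_s\equiv1$ has a positive cost gap, which persists for small $\eta$. Hence, for $\eta\le\eta_0$, every velocity is a mechanism.

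Time integrals of the fields (S13) have the same form. By (S14), no strut breaks before $E=n\varepsilon_f/N$. Meanwhile the load stays between $(1-\eta)(2M+1)$ and $(1+\eta)(2M+1)$. This proves Theorem 2(b).

For the parent, the $2n$ single bands almost surely have distinct costs, so only the cheapest slips. All its braces break at $E=\varepsilon_f/N$, and the load then vanishes. This proves Theorem 2(a).

For (d), let the perturbations tend to zero. Minimisers with $\Delta=1$ remain bounded, and all their limit points lie in the parent's simplex. The same holds for their time averages. Every free strip of one family crosses every free strip of the other, because $N\le2M$. At the crossing of the two largest slips, the brace strain has modulus

$$\tfrac12\big(\max_j a_j+\max_i b_i\big)\ge NE/n.$$

This proves Theorem 2(d).

### S4.4. Stiffness and mass

The elastic stiffness is proportional to the minimum of $\sum_se_s^2/L_s$ at $\Delta=1$. Take the minimiser for the design. In a type 1 cell, define

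$$X^2=\frac{e_{\rm SW}^2}{L_{\rm SW}}+\frac{e_{\rm NE}^2}{L_{\rm NE}},\qquad T^2=\frac{e_{\rm SE}^2+e_{\rm NW}^2}{\ell},\qquad B^2=\frac12\sum_{\rm edges}\frac{e^2}{\sqrt2},\qquad Q^2=X^2+B^2.$$

The share of the sum belonging to this cell is $Q^2+T^2$.

Give the parent the same corner displacements and optimal centre displacements. Its diagonals in this cell contribute $(g_1^2+g_2^2)/2$. By (S1), (S2) and the Cauchy–Schwarz inequality,

$$g_1^2/2\le X^2,\qquad |g_2|/\sqrt2\le\ell^{3/2}T+d\,(X+2^{3/4}B)\le\ell^{3/2}(T+2dQ).$$

The parent's share is therefore at most

$$\ell^3\,[\,Q^2+(T+2dQ)^2\,]\le\ell^3(\ell+d)^2(Q^2+T^2).$$

Type 2 cells obey the same bound, and unshifted cells do not increase the sum. The ratio of the design's stiffness to the parent's is thus at least

$$\ell^{-3}(\ell-d)^2\ge(1-d)^2(1-d^2/2)\ge1-2d.$$

The added strut length is at most $4(n-1)d^2$, out of a total exceeding $4MN$. This is a fraction of at most $\alpha^2/N$. After thinning to equal mass, the stiffness ratio is at least $(1-2\sqrt2\alpha)(1-\alpha^2/N)\ge1-3\alpha$. This proves Theorem 2(c). ∎
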